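# Pinned States and Basins of Attraction of Bistable Gradient Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the basins of attraction of the bistable gradient network (BGN), a Hebbian memory of $N$ double-well units storing $p$ patterns, in the thermodynamic limit. For coupling $\gamma<2$, a pattern is recalled exactly when the overlap of the input exceeds an explicit function of $\gamma$. For $\gamma>2$, simulations with a few patterns have suggested a Hopfield-like regime in which spurious attractors are suppressed. We prove that with many patterns the opposite happens. With probability tending to one, a random input is trapped for all time near an explicit state with Gaussian local fields and vanishing overlaps. The basin boundary lies at input overlap $p^{1/2+o(1)}N^{-1/2}$, far above the random overlaps with the other patterns.

## I. Introduction

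An attractor neural network stores patterns as minima of an energy and recalls them by moving downhill. Its usefulness therefore rests on a question that equilibrium statistical mechanics does not answer: which minimum does a given input reach? The Hopfield network (HN) [1] already has many spurious minima, which have been classified [2] and constructed rigorously [3].

In this paper we study this question for the BGN of Chinarov and Menzinger [4]. With Hebbian couplings and patterns $\xi^1,\dots,\xi^p$, its equations are

$$\dot x_i=f(x_i)+h_i,\qquad f(x)=x-x^3,\qquad h_i=\gamma\sum_\mu\xi_i^\mu m_\mu,\qquad m_\mu=\frac1N\sum_j\xi_j^\mu x_j. \tag{1}$$

Removing the self-couplings adds a term of order $p/N$ and changes nothing below. A node in a constant field $h$ rests at a root of $x^3-x=h$. Put $x_c=1/\sqrt3$ and $h_c=2x_c/3$. The node is bistable when $|h|<h_c$. We write $U(h)$ for the smallest real root, which jumps from $-x_c$ to $2x_c$ at $h=h_c$.

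The closest earlier work is that of McGraw and Menzinger [5]. They showed that error correction begins at $\gamma=1/3$. They also found *uncondensed* states, in which no node flips, and showed that those orthogonal to the patterns lose stability at $\gamma=2$. They mapped the basins numerically at $N=1000$, $p=5$, and concluded that strong coupling suppresses the spurious basins relative to the HN. Their sequel [6] treats high loading numerically. It also argues heuristically that an overlap above $\sqrt{p/N}$ suffices for recall in the HN. Related soft-spin models have been studied as coherent Ising machines, with Hebbian [7] and spin glass [8] couplings. To our knowledge, the long-time fate of a random input to (1) has not been derived.

We first compute the basin boundary for inputs of finite overlap, which is elementary. Our main result concerns weak inputs at $\gamma>2$. With many patterns, these end in a further kind of spurious state, which we call *pinned*. It is held in place by hysteresis, and it captures the input even when one overlap exceeds all the others by a power of $p$. The idea of estimating how many new flips are caused by earlier ones comes from the theory of hysteretic avalanches [9]. Here the driving field can wander in $p$ dimensions, and we control it with a maximal inequality.

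## II. Retrieval of binary patterns

### A. The thermodynamic limit

The patterns are independent, uniformly random strings of signs. The input is $x_i(0)=\xi_i^1$ with probability $(1+b)/2$ and $x_i(0)=-\xi_i^1$ otherwise, independently for each $i$. Thus $b=0$ is a uniformly random input. The retrieval state is $x_i=M\xi_i^1$ with $M=\sqrt{1+\gamma}$.

Multiplying $x_i$ and $\xi_i^1,\dots,\xi_i^p$ by $-x_i(0)$ changes neither the equations nor the overlaps. We may therefore assume that every node starts at $-1$. Nodes with the same row $\xi\in\{\pm1\}^p$ then move together, as in the usual sublattice reduction, and

$$\dot x(\xi)=f(x(\xi))+\gamma\,\xi\cdot m,\qquad m=\sum_\xi\pi_N(\xi)\,\xi\,x(\xi). \tag{2}$$

The fraction of nodes with row $\xi$ is $\pi_N(\xi)=2^{-p}(1-b\xi_1)+O(N^{-1/2})$ in probability. For fixed $b$, the *limit trajectory* is obtained by dropping the error term.

For a weak input, $b=\beta\sqrt{p/N}$, the limiting weights are uniform. We write $\langle\cdot\rangle$, $\Pr$ and $\|\cdot\|_k$ for the uniform average, measure and $L^k$ norm on the cube, with $\|\cdot\|=\|\cdot\|_2$. The state $x\equiv-1$ is then an equilibrium with Jacobian $-2+\gamma P$, where $P$ projects onto the linear functions of $\xi$. For $\gamma<2$ it is stable, and the input remains uncondensed.

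For $\gamma>2$ put $\lambda=\gamma-2$. By the central limit theorem, $u_N=m(0)/|m(0)|$ converges in law to

$$u=\frac{g+\beta\sqrt p\,u^1}{|g+\beta\sqrt p\,u^1|}, \tag{3}$$

where $g$ is a standard Gaussian vector and $u^1=(1,0,\dots,0)$. At fixed $p$, the deviation $y=x+1$ obeys

$$\dot y=(-2+\gamma P)y+\gamma\,\xi\cdot m(0)+O(|y|^2+N^{-1/2}|y|).$$

Define $t_N$ by $\gamma|m(0)|e^{\lambda t_N}=\lambda$. Variation of constants gives $y(t_N+t)=e^{\lambda t}\xi\cdot u_N+O(e^{2\lambda t})+o(1)$ for $t$ below a constant. So the limit trajectory, with time measured from $t_N$, is the solution $x^u$ with

$$x^u(t,\xi)=-1+e^{\lambda t}\,\xi\cdot u+O(e^{2\lambda t})\qquad(t\to-\infty).$$

It is unique, because the difference of two such solutions grows at rate at most $\lambda+O(e^{\lambda t})$. The same estimates show that $x^u$ is the limit, as $s\to-\infty$, of the solutions started at time $s$ from $-1+e^{\lambda s}\xi\cdot u$.

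We can now state the result. The limit $N\to\infty$ is taken first, and $Z$ denotes a standard Gaussian variable.

**Theorem.**

**(A)** *For fixed $0<b<1$, the limit trajectory converges to the retrieval state if and only if $b>b_c(\gamma)$, where*

$$b_c(\gamma)=\max_{0\le s\le x_c}\frac{s\,(2-\gamma-2s^2)}{\gamma\sqrt{4-3s^2}}. \tag{4}$$

**(B)** *For $\gamma>2$ there is a constant $\beta_0(\gamma)$ such that, if $\beta\ge\beta_0$, the limit trajectory converges to the retrieval state with probability tending to one as $p\to\infty$.*

**(C)** *For $\gamma>2$, the equation $\sigma=\gamma\,\mathbb E[Z\,U(\sigma Z)]$ has exactly one positive root. Fix $\epsilon>0$ and let $0\le\beta\le p^{-\epsilon}$. There is $c>0$ such that, with probability tending to one as $p\to\infty$, the limit trajectory satisfies, for some time $t_0$,*

$$\sup_{t}\max_\mu|m_\mu(t)|\le(\log p)^{-c},\qquad \sup_{t\ge t_0}\|x(t)-U(\sigma\,\xi\cdot u)\|\le(\log p)^{-c}.$$

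*In particular, no pattern is ever retrieved. The final energy per node tends to $-\frac14\mathbb E[U(\sigma Z)^4]$.*

Below, $C$ and $c$ are positive constants that depend only on $\gamma$ and $\epsilon$ and may change from line to line. The energy per node, $\langle x^4/4-x^2/2\rangle-\gamma|m|^2/2$, decreases from $-1/4$ at the rate $\|\dot x\|^2$. Since $|m|\le\|x\|$, it follows that

$$\|x\|_4\le C,\qquad|m|\le C,\qquad\int\|\dot x\|^2dt\le C. \tag{5}$$

Every limit trajectory converges to an equilibrium, because it is a bounded orbit of an analytic gradient flow [10].

### B. Error correction at finite overlap

For fixed $b$, only $m_1$ is nonzero in the limit. The problem reduces to two clusters, as in Zanette's study of globally coupled bistable units [11]. Let $x_R$ and $x_W$ be the values of $\xi_i^1x_i$ on the initially right and wrong nodes. They start at $1$ and $-1$, and both feel the field

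$$h=\tfrac\gamma2\,[(1+b)x_R+(1-b)x_W].$$

The system is cooperative and both initial velocities are positive. Hence both variables increase, and they stay below any equilibrium that lies above the starting point.

For $0\le h\le h_c$ write $h=s-s^3$ with $0\le s\le x_c$. The outer roots of the cubic are $x_\pm=(s\pm\sqrt{4-3s^2})/2$. The pair $(x_+,x_-)$ is an equilibrium exactly when $b$ equals the fraction in (4).

That fraction vanishes at $s=0$, so such an equilibrium exists whenever $b\le b_c$, and it blocks retrieval. If $b>b_c$, the limiting field must exceed $h_c$. Otherwise $x_W$ would never pass $-x_c$, and the limit would be such a pair. Both variables therefore tend to the same root, which is $M$. This proves (A).

The curve (4) equals $1$ at $\gamma=1/3$ and vanishes for $\gamma\ge2$. It gives $b_c(1/2)\approx0.56$, consistent with the threshold somewhat above $0.5$ observed in [5].

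### C. Growth of small overlaps

From now on $\gamma>2$. We need to control the departure from $x\equiv-1$ uniformly in $p$. In this subsection $\xi$ may be either uniform on a cube or the scalar $Z$. In both cases $n\cdot\xi$ is sub-Gaussian, uniformly over unit vectors $n$.

Given a path with $|m(t)|\le2e^{\lambda t}$ for $t\le0$, let $x_m$ solve $\dot x=f(x)+\gamma\xi\cdot m$ with $x_m(-\infty)=-1$. Put $\mathcal Tm=\langle\xi x_m\rangle$. We will often use the quantity

$$q(x,x')=x^2+xx'+x'^2-1\ge-1,\qquad f(x)-f(x')=-q\,(x-x').$$

For two paths,

$$x_m-x_{m'}=\gamma\int_{-\infty}^t e^{-\int_s^tq}\;\xi\cdot(m-m')(s)\,ds. \tag{6}$$

Let $\Gamma(t)=\gamma\int_{-\infty}^t(|\xi\cdot m|+|\xi\cdot m'|)\,ds$. The force $f$ pushes $x$ away from $-1$ only when $0<x<1$, so $|x_m+1|\le2\Gamma$, and likewise for $m'$. Therefore $-C\Gamma\le q-2\le C(\Gamma+\Gamma^2)$.

Both $\Gamma$ and its time integral are sub-Gaussian with scale $Ce^{\lambda t}$. So the exponential in (6) equals $e^{-2(t-s)}$ up to a relative error of $L^4$ norm at most $Ce^{\lambda t}$. With $\mathcal Lm=\gamma\int_{-\infty}^te^{-2(t-s)}m(s)\,ds$, Hölder's inequality gives

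$$|\mathcal Tm-\mathcal Tm'-\mathcal L(m-m')|\le Ce^{\lambda t}\,\mathcal L|m-m'|,\qquad\|x_m-x_{m'}\|\le C\,\mathcal L|m-m'|. \tag{7}$$

The operator $\mathcal L$ fixes $e^{\lambda t}$ and multiplies $e^{3\lambda t/2}$ by a factor less than one. Also $\mathcal T0=0$. Hence, for a large $T_0$ depending only on $\gamma$, the map $\mathcal T$ is a contraction of the set

$$|m(t)-e^{\lambda t}u|\le e^{3\lambda t/2}\qquad(t\le-T_0)$$

in the norm $\sup e^{-3\lambda t/2}|\cdot|$. Its fixed point is the overlap path of $x^u$, and by (7) it is Lipschitz in $u$. After time $-T_0$, distances in $L^2$ grow at rate at most $1+\gamma$. Thus

$$\|x^u(t)-x^{u'}(t)\|\le C(t)\,|u-u'|\quad\text{uniformly in }p. \tag{8}$$

When $\xi$ is a scalar and $u=1$, the overlap increases with time. Indeed, for fixed $s>0$ the difference $m(t+s)-m(t)$ is positive near $t=-\infty$. By (6), it cannot reach zero while it has been positive throughout the past.

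### D. Retrieval from a weak input

Suppose first that $u=u^1$. Then $x$ depends only on $\xi_1$, and the field increases to a positive limit. A limit at or below $h_c$ would give an equilibrium of Sec. II B with $b=0$ and $s>0$, which is impossible for $\gamma>2$. Hence $x\to M\xi_1$.

Next we show that this state attracts an $L^2$ ball whose radius does not depend on $p$. Let $D=x-M\xi_1$ and $q=q(x,M\xi_1)$. Then $q\ge3M^2/4-1>1$ everywhere, and $q\ge2\gamma+1$ outside the set $B=\{|D|>M/6\}$. We have $\Pr(B)\le C\|D\|^2$ and $\|P(D1_B)\|\le C\Pr(B)^{1/4}\|D\|$. Therefore

$$\tfrac12\tfrac d{dt}\|D\|^2=-\langle qD^2\rangle+\gamma\|PD\|^2\le-(1-C\|D\|)\,\|D\|^2 .$$

By (8), every $u$ within a fixed distance of $u^1$ leads into this ball. By (3), $|u-u^1|\le C/\beta$ with probability tending to one. This proves (B).

## III. Spurious states: pinned states

We now examine the state $U(\sigma Z)$. Let $\Psi(\sigma)=\gamma\,\mathbb E[ZU(\sigma Z)]$, a smooth function of $\sigma>0$, and let $\varphi$ be the Gaussian density.

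We first show that $\Psi(\sigma)>\sigma$ for $0<\sigma\le2$. The odd part $\bar U(h)=[U(h)-U(-h)]/2$ equals $s/2>h/2$ for $0<h\le h_c$, and equals $U(h)$ for $h>h_c$. So $\bar U(h)-h/2$ changes sign only once on $h>0$, at $h=\sqrt{12}$.

Since $\bar U\ge2x_c$ for $h\ge0.4$ and $\bar U\ge3/2$ for $h\ge2$,

$$\mathbb E[ZU(2Z)]\ge2\left[2x_c\,\varphi(0.2)+(\tfrac32-2x_c)\,\varphi(1)\right]>1.06 .$$

Thus $\int_0^\infty h\,(\bar U-h/2)\,e^{-h^2/2\sigma^2}dh$ is positive at $\sigma=2$. Lowering $\sigma$ multiplies the integrand by a positive decreasing function of $h$, so the integral stays positive. As $\gamma>2$, the claim follows. Since $\Psi=O(\sigma^{1/3})$ for large $\sigma$, positive roots of $\Psi(\sigma)=\sigma$ exist, and all exceed $2$.

At any such root define

$$\chi=\frac1{3U(\sigma Z)^2-1},\qquad z_c=\frac{h_c}\sigma,\qquad\rho=\frac{\varphi(z_c)}\sigma .$$

Here $\chi$ is the susceptibility of a node and $\rho$ is the density of fields at the threshold. Note that $z_c^2<1/27$. Gaussian integration by parts, including the jump of $U$, gives

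$$J\equiv1-\gamma\,\mathbb E\chi=\sqrt3\,\gamma\rho\in(0,1). \tag{9}$$

This is the stiffness against rotation of the overlap vector when no node flips.

The corresponding radial stiffness is $J_0=1-\gamma\,\mathbb E[Z^2\chi]$. To bound it, write $h=\sigma Z$ and consider the misaligned nodes, those with $0<h\le h_c$. There $|U|\le1$ and $\chi\ge1/2$, so by (9) their fraction is below $2/\gamma$. On all other nodes $h^2\chi\le hU/3$. Using $\gamma\,\mathbb E[hU]=\sigma^2$, we get

$$\gamma\,\mathbb E[Z^2\chi]\le z_c^2+\tfrac13\left(1+2h_c/\sigma^2\right)<0.44 .$$

So $J_0>1/2$, and $\Psi'(\sigma)=1-J_0+Jz_c^2<1/2$ at every root. The root is therefore unique and simple. We also record the inequality on which Sec. V rests:

$$\frac{\sqrt\pi}2+\frac{Jz_c^2}{J_0}<0.887+0.075<1. \tag{10}$$

A positive fraction of the nodes in a pinned state oppose their fields, which cannot happen in a stable state of the HN. Any equilibrium satisfies $\langle x^4-x^2\rangle=\gamma|m|^2$, so its energy per node is $-\langle x^4\rangle/4$. For large $\gamma$, the ratio of the pinned energy to the retrieval energy tends to $(\mathbb E|Z|^{4/3})^3\approx0.57$.

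## IV. Collapse of uncondensed states onto pinned states

We turn to (C), and may assume $\epsilon<1/2$. With probability tending to one, the vector (3) satisfies

$$\max_\mu|u_\mu|\le p^{-\epsilon/2},\qquad|u_\mu|\ge\tfrac12p^{-1/2}\ \text{ for at least half of the }\mu. \tag{11}$$

Fix such a $u$ and take $p$ large. Put $z=\xi\cdot u$, $\eta=\xi-zu$ and $x^*=U(\sigma z)$.

### A. Decoupling the field from the other directions

Let $v_1,\dots,v_K$ be orthogonal to $u$ and of length at most one, with $K$ at most a fixed power of $\log p$. Put $Y=(\xi\cdot v_k)_k$.

**Decoupling.** *The pair $(z,Y)$ can be coupled to a pair $(Z,Y')$, where $Y'$ has the law of $Y$ and is independent of $Z$, so that they differ by at most $p^{-c}$ outside an event of probability $p^{-c}$.*

We use Stein's method [12]. For smooth $\Phi$, solve $\partial_zF-zF=\Phi(z,Y)-\mathbb E_Z\Phi(Z,Y)$ at each fixed $Y$. The standard bounds for this equation, applied to $\Phi$ and its $Y$-derivatives, bound the second derivatives of $F$ by the first and second derivatives of $\Phi$.

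Let $w_\mu=(u_\mu,v_{1\mu},\dots,v_{K\mu})$. Taylor expansion in $\xi_\mu$ gives

$$\langle\xi_\mu F\rangle=\langle w_\mu\cdot\nabla F\rangle+O(|w_\mu|^2\sup|\nabla^2F|).$$

Multiply by $u_\mu$ and sum, using $\sum_\mu u_\mu w_\mu=(1,0,\dots,0)$. This yields

$$|\langle\partial_zF-zF\rangle|\le C(K+1)\,p^{-\epsilon/2}\sup|\nabla^2F|.$$

Smoothing a 1-Lipschitz test function at scale $p^{-\epsilon/4}$ now bounds the Wasserstein distance between the two laws by $CK^Cp^{-\epsilon/4}$. Markov's inequality gives the claim.

Since $Z$ has a bounded density, decoupling also applies to sets bounded by Lipschitz graphs over $Y$. It likewise applies to functions $G(z)$ of polynomial growth whose size and variation on $|z|\le\log p$ are at most a power of $\log p$. For these,

$$\langle\xi G\rangle=\mathbb E[ZG]\,u+O(p^{-c}),\qquad\langle\xi\xi^TG\rangle=\mathbb E[Z^2G]\,uu^T+\mathbb E[G]\,(I-uu^T)+O(p^{-c}), \tag{12}$$

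in Euclidean and operator norm respectively.

### B. Approach to the pinned state

Let $X(t,Z)$ be the scalar Gaussian solution of Sec. II C, and let $r(t)=\gamma\,\mathbb E[ZX]$. The amplitude $r$ is positive, increasing and bounded, and (5) holds for $X$. Moreover $X$ increases with $Z$, and $|X|\le C(1+|Z|)$.

Consider the trial path $\bar m=ru/\gamma$, for which $x_{\bar m}=X(t,z)$. Its residual $\mathcal T\bar m-\bar m$ is $O(p^{-c})$ at all times by (12), and is $O(e^{2\lambda t})$ by (7). It is therefore $O(p^{-c/4}e^{3\lambda t/2})$. The contraction up to $-T_0$, followed by Gronwall's inequality, gives

$$\|x(t)-X(t,z)\|\le p^{-c},\qquad|m(t)-\bar m(t)|\le p^{-c}\qquad(t\le2T), \tag{13}$$

where $T$ is a sufficiently small constant times $\log p$.

By (5) there is a time $t_0\in[T,2T]$ at which $\mathbb E\dot X^2\le C/T$. At this time $X^3-X=rZ-\dot X$, and there are three cases.

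- If $rZ\le h_c$, the field has never exceeded $h_c$, so $X\le-x_c$. On this branch the inverse of $x^3-x$ is Hölder continuous with exponent $1/2$, so $|X-U(rZ)|\le C|\dot X|^{1/2}$.
- If $rZ>h_c+|\dot X|$, then $X>2x_c$ and $|X-U(rZ)|\le C|\dot X|$.
- The remaining values of $Z$ have probability at most $CT^{-1/3}$. To see this, split according to whether $|\dot X|\le T^{-1/3}$.

With the $L^4$ bound, $X$ is thus within $CT^{-1/12}$ of $U(rZ)$ in $L^2$. Hence $|\Psi(r)-r|\le CT^{-1/12}$. The amplitude $r$ is bounded away from zero and the root is simple, so $|r-\sigma|\le CT^{-1/12}$.

Finally, $U(rZ)$ and $U(\sigma Z)$ differ by at most $C|r-\sigma|^{1/2}$ in $L^2$. Decoupling and (13) then give

$$\|x(t_0)-x^*\|\le C(\log p)^{-1/24}. \tag{14}$$

## V. Persistence of the pinned state

It remains to show that the trajectory never leaves. Linear stability cannot show this, because a positive density of nodes sits at the threshold and an arbitrarily small change of field flips some of them.

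Write the field as $h=\sigma z+\xi\cdot a$, where $a=\gamma m-\sigma u$. Decompose $a=a_0u+a_\perp$ with $a_\perp\perp u$, and let $y=x-x^*$. By (12),

$$a=\gamma\langle\xi y\rangle+O(p^{-c}). \tag{15}$$

We use the scales

$$\theta=(\log p)^{-1/100},\qquad\delta=\theta^{9/10},\qquad\omega=(\log p)^{-3},\qquad K=\lceil\omega^{-14}\rceil .$$

By (14), $\|y(t_0)\|\le\theta^4$ and $|a(t_0)|\le C\theta^4$.

Let $\tau$ be the first time after $t_0$ at which $|a|=\theta$. Let $t_{k+1}$ be the first time after $t_k$ at which $|a(t)-a(t_k)|=\omega$. We work on the interval from $t_0$ to $\min(\tau,t_K)$, and call the times $t_k$ in it *marks*. We will show that this interval is infinite.

### A. Ordering of the overlaps

After permuting and reflecting patterns, we may assume $u_1\ge\dots\ge u_p\ge0$. Let $v$ be a coordinate vector or a difference of two, with $v\cdot u\ge0$. Let $R$ be the reflection along $v$, which preserves the cube. For $v\cdot\xi>0$, the differences $D=x(\xi)-x(R\xi)$ obey

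$$\dot D=-qD+\frac{2\gamma}{|v|^2}(v\cdot\xi)(v\cdot m),\qquad v\cdot m=\langle(v\cdot\xi)D;\ v\cdot\xi>0\rangle .$$

This linear system is cooperative, and $D\ge0$ initially for the solutions that approximate $x^u$. Hence at all times $m_1\ge\dots\ge m_p\ge0$, and $x$ is nondecreasing in each $\xi_\mu$. We draw two consequences.

**Small motions of $m$ give small changes of field.** By Hoeffding's inequality, all but a fraction $1/p$ of the rows satisfy

$$\Big|\sum_{\mu\in I}\xi_\mu\Big|\le3\sqrt{|I|\log p}\quad\text{for every interval of indices }I. \tag{16}$$

Split the indices into consecutive blocks $[j,\,j+\lfloor\omega j\rfloor]$, of which there are at most $C\omega^{-1}\log p$. Let $m$ and $m'$ be bounded ordered vectors with $|m-m'|\le\omega$. By (16) and Cauchy–Schwarz, their block averages contribute at most $C\sqrt\omega\log p$ to $|\xi\cdot(m-m')|$. By summation by parts, with $m_{p+1}=0$, the variation of $m$ within blocks contributes at most

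$$C\sqrt{\omega\log p}\,\sum_j\sqrt j\,(m_j-m_{j+1})\le C\sqrt{\omega\log p}\,\sum_j\frac{m_j}{\sqrt j}\le C\sqrt\omega\log p,$$

and the same holds for $m'$. So on rows satisfying (16),

$$|\xi\cdot(a(t)-a(t_k))|\le\theta^2\qquad(t_k\le t\le t_{k+1}). \tag{17}$$

**Few nodes can rest between the wells.** While $|a|\le\theta$, the first $\lfloor p/4\rfloor$ coordinates of $\gamma m$ are at least $\frac12p^{-1/2}$. Otherwise the ordering, (11) and $\sigma>2$ would give $|a|^2\ge1/16$.

We now argue as in Erdős's treatment of the Littlewood–Offord problem [13]. A symmetric chain decomposition in these coordinates partitions the cube into $O(2^p/\sqrt p)$ chains. At each step along a chain, $x$ does not decrease and $h$ rises by at least $p^{-1/2}$.

Let $0<\nu\le1$. On $|x|\le x_c+\nu$, the function $f$ is increasing up to an error $C\nu^2$. So the nodes of one chain that lie in this region and have $|\dot x|\le\nu^2$ have fields within $C\nu^2$ of each other. Therefore

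$$\Pr(|x|\le x_c+\nu)\le C(\nu^2+p^{-1/2})+\|\dot x\|^2/\nu^4. \tag{18}$$

### B. Response of single nodes

Call a node *calm* if it satisfies (16) and $|\xi\cdot a(t_k)|\le\delta/2$ at every mark. By (17), a calm node has $|\xi\cdot a|\le\delta$ throughout the interval. The other nodes have measure at most $p^{-1}+2(K+1)\exp(-\theta^{-1/5}/8)$, which is smaller than every power of $1/\log p$.

Call a calm node *regular* if $|y(t_0)|\le\theta^2$. The nonregular nodes have measure at most $2\theta^4$.

Let $d=h_c-\sigma z$ be the distance to the threshold. A node is *near* if $|d|\le C_0\delta$, for a large constant $C_0$, and *far* otherwise.

For a far regular node,

$$\dot y=-y/\chi-3x^*y^2-y^3+\xi\cdot a,\qquad\chi=1/(3x^{*2}-1).$$

With $\ell=\min(\sqrt{|d|},1)$, both $\chi$ and $\chi|x^*|$ are at most $C/\ell$. Choose $C_1$ so that $C_1/\ell\ge2\chi$. If $C_0$ is large enough, the interval $|y|\le C_1\delta/\ell$ is invariant, since at its ends the quadratic term is less than half the linear one. Consequently

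$$|y|\le C\delta/\ell,\qquad y(t)=\int_{t_0}^te^{-(t-s)/\chi}\,\xi\cdot a(s)\,ds+O(\theta^2+\delta^2/\ell^3). \tag{19}$$

For a near regular node, the field stays within $C\delta$ of $h_c$, and

$$f(x)+h_c=(x+x_c)^2(2x_c-x).$$

Let $\zeta$ be a large constant times $\sqrt\delta$. The node stays in $[-x_c-\zeta,\,2x_c+\zeta]$, and it can only move upward in the subinterval $[-x_c+\zeta,\,2x_c-\zeta]$. Let $\psi(t)$ be the increase since $t_0$ of $x$ clipped to this subinterval. Then $\psi$ is nondecreasing, $0\le\psi\le\sqrt3$, and

$$y=\psi+O(\sqrt\delta). \tag{20}$$

If $d<0$, the node starts above the subinterval and $\psi=0$. If $d\ge0$, it cannot pass $-x_c+\theta^2$ unless its field exceeds $h_c-\theta^2$ at some time. So $\psi$ vanishes unless

$$0\le d\le\sup_t\xi\cdot a(t)+\theta^2. \tag{21}$$

We set $\psi=0$ on all other nodes.

### C. The number of marks is limited

We now show that $t_K$ is never reached. Consider the clock

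$$\Theta(t)=\int_{t_0}^t\|\dot x\|^2ds+\Pr(\text{calm},\,z\ge0,\,x\ge x_c)+\Pr(\text{calm},\,z<0,\,x\le-x_c).$$

It is bounded, by (5). It is nondecreasing, because a calm node cannot leave the region in which it is counted. Since $K\omega^{13}\to\infty$, it suffices to show that $\Theta$ gains more than $\Delta=\omega^{13}$ between consecutive marks.

Suppose it does not. In a time $2$ the vector $a$ would then move by at most $C\sqrt\Delta$, so the marks are more than $2$ apart. Within distance $1$ of each mark, and between them, there is a time at which $\|\dot x\|^2\le\Delta$. Let $x$ and $x'$ be the states at these two times. The corresponding difference $A=a-a'$ satisfies $|A|\ge\omega/2$.

Put $\nu=\Delta^{1/6}$. Let $\mathcal E$ consist of the nodes that are not calm, or have $\min(|x|,|x'|)\le x_c+\nu$, or have $xx'<0$. By (18) and the bound on the clock, $\Pr(\mathcal E)\le C\nu^2$. Outside $\mathcal E$,

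$$q\,(x-x')=\xi\cdot A-(\dot x-\dot x'),\qquad q\ge|x|-x_c>\nu .$$

Applying (18) at every scale between $\nu$ and $1$ gives $\langle q^{-3/2};\mathcal E^c\rangle\le C$.

On regular nodes with $|d|\ge\sqrt\theta$, (19) gives $1/q=(1+o(1))\chi$ uniformly. The remaining nodes of $\mathcal E^c$ have measure $o(1)$. By Hölder's inequality they contribute $o(|A|^2)$ to $\langle(\xi\cdot A)^2/q\rangle$. So by (12),

$$\gamma\,\langle(\xi\cdot A)^2/q;\ \mathcal E^c\rangle\le\big(1-\min(J,J_0)+o(1)\big)|A|^2 .$$

Now use the identity $|A|^2=\gamma\langle(\xi\cdot A)(x-x')\rangle$, and bound the part from $\mathcal E$ by (5). We find

$$|A|\le C\big(\sqrt\Delta/\nu+\Pr(\mathcal E)^{1/4}\big)\le C\omega^{13/12}.$$

This contradicts $|A|\ge\omega/2$. Hence there are at most $K$ marks, and our interval extends to $\tau$.

### D. The flips cannot sustain themselves

Insert (19) and (20) into (15). Over the regular nodes the remainders are bounded, and their mean absolute value is $O(\delta^{3/2})$. For a unit vector $n$, we have $|n\cdot\xi|\le\theta^{-1/10}$ outside a set smaller than every power of $\theta$. The remainders therefore contribute $O(\theta^{5/4})$ to $a$. The nonregular nodes contribute $O(\theta^2)$, by Hölder's inequality.

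Apply (12) to $G=e^{-t/\chi}1_{\rm far}$. Its error is at most $\min(p^{-c},Ce^{-c\sqrt\delta\,t})$, which has a negligible time integral. With $*$ denoting convolution in time from $t_0$, we obtain

$$a_0=k_0*a_0+\gamma\langle z\psi\rangle+O(\theta^{5/4}),\qquad a_\perp=k_\perp*a_\perp+\gamma\langle\eta\psi\rangle+O(\theta^{5/4}). \tag{22}$$

The kernels are $k_0(t)=\gamma\,\mathbb E[Z^2G]$ and $k_\perp(t)=\gamma\,\mathbb E[G]$. They are nonnegative, with integrals at most $1-J_0$ and $1-J$.

Solving the second equation gives

$$a_\perp(t)=\rho^{-1}\langle\eta\,\phi(t)\rangle+O(\theta^{5/4}),\qquad\phi=\gamma\rho\sum_{j\ge0}k_\perp^{*j}*\psi. \tag{23}$$

The function $\phi$ is nondecreasing in time, and $0\le\phi\le\sqrt3\gamma\rho/J=1$ by (9).

To measure the largest extra field that a near node ever feels, define

$$\bar a=\sup_t|a_0|,\qquad\Lambda=z_c\bar a+\max_k(\xi\cdot a_\perp(t_k))_++\theta^{3/2},\qquad L=\|\Lambda\| .$$

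By (17) and (21), both $\psi$ and $\phi$ are supported in the set $\mathcal F=\{0\le d\le\min(\Lambda,C_0\delta)\}$.

The density of $h_c-\sigma Z$ on $[0,C_0\delta]$ is at most $\rho'=(1+o(1))\rho$. Decoupling, applied to the vectors $a_\perp(t_k)$, gives

$$\Pr(\mathcal F)\le(1+o(1))\,\rho L,\qquad\langle d;\mathcal F\rangle\le(1+o(1))\,\rho L^2/2. \tag{24}$$

The first equation of (22), together with (9), now bounds the radial motion:

$$z_c\bar a\le\Big(\frac{Jz_c^2}{J_0}+o(1)\Big)L+C\theta^{5/4}. \tag{25}$$

For the transverse motion, let $0\le w\le1$ be supported in $\mathcal F$, let $n\perp u$ be a unit vector, and let $0<\alpha\le1$. Decoupling and $\langle(n\cdot\xi)_+^2\rangle=1/2$ give

$$\alpha\langle(n\cdot\xi)\,w\rangle\le\langle d\,w\rangle+\langle(\alpha\,n\cdot\xi-d)_+;\ 0\le d\le C_0\delta\rangle\le\langle d\,w\rangle+\tfrac14\rho'\alpha^2+p^{-c}.$$

Optimizing over $\alpha$ and $n$ yields $|\langle\eta w\rangle|^2\le\rho'(\langle d\,w\rangle+p^{-c})$. Apply this to the increments of $\phi$, and set

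$$B_k=\rho^{-1}\langle\eta\,\phi(t_k)\rangle,\qquad V_k=\rho'\rho^{-2}\big(\langle d\,\phi(t_k)\rangle+kp^{-c}\big).$$

Then $B_0=0$ and $V_0=0$, the $V_k$ increase, and by (24),

$$|B_k-B_l|^2\le|V_k-V_l|,\qquad V\equiv\max_kV_k\le(\tfrac12+o(1))L^2 .$$

Whatever the order and timing of the flips, the field they generate thus has increments no larger than those of Brownian motion. We claim that

$$\big\|\max_k\xi\cdot B_k\big\|^2\le\tfrac\pi2V. \tag{26}$$

This is a variant of the Sudakov–Fernique comparison (see [14]). The function $F(Y)=(\max_kY_k-Y_0)^2$ is invariant under a common shift of its arguments, and its mixed second derivatives are nonpositive. Both properties survive smoothing. Along the usual interpolation between centred Gaussian vectors,

$$\frac{d}{ds}\mathbb EF=-\frac14\sum_{k\ne l}\mathbb E[\partial_k\partial_lF]\;\frac d{ds}\mathbb E(Y_k-Y_l)^2,$$

so $\mathbb EF$ increases with the variances of the increments. Compare $g\cdot B_k$ with a Brownian motion $W$ sampled at the times $V_k$. This gives

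$$\mathbb E\big(\max_kg\cdot B_k\big)^2\le\mathbb E\big(\max_{[0,V]}W\big)^2=V.$$

Writing $g_\mu=\xi_\mu|g_\mu|$ and applying Jensen's inequality to the magnitudes, whose mean is $\sqrt{2/\pi}$, proves (26).

There are at most $K$ error vectors in (23) at the marks. By the sub-Gaussian bound for a maximum, they add at most $C\theta^{5/4}\sqrt{\log K}$ to $L$. Combining this with (25) and (26), we reach

$$L\le\Big(\frac{\sqrt\pi}2+\frac{Jz_c^2}{J_0}+o(1)\Big)L+C\theta^{5/4}\sqrt{\log K}.$$

By (10) the bracket is less than $0.97$ for large $p$. Since $\log K=O(\log\log p)$, it follows that $L=o(\theta)$.

By the definition of $\Lambda$, we have $\bar a\le L/z_c$ and $|a_\perp(t_k)|\le\sqrt2L$. So $|a|\le CL+\omega=o(\theta)$ on the whole interval, and therefore $\tau=\infty$.

The assertions of (C) now follow.

- For $t\le t_0$, the overlaps are $O(p^{-c})$ by (11) and (13). For $t\ge t_0$, they satisfy $\gamma|m_\mu|\le\sigma p^{-\epsilon/2}+\theta$.
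- The near nodes have measure $O(\delta)$, so (5), (19) and (20) give $\|y\|\le C\sqrt\delta$ for all $t\ge t_0$.
- The final equilibrium satisfies $|x|\le C(1+|h|)$, so all its moments are bounded uniformly in $p$. Its energy $-\langle x^4\rangle/4$ therefore tends to $-\mathbb E[U(\sigma Z)^4]/4$.

This completes the proof of the theorem.

## VI. Conclusions

We have located the basin boundary of the BGN at low loading on both sides of $\gamma=2$. Below this value, it is the curve (4). Above it, the boundary lies between $p^{-\epsilon}\sqrt{p/N}$ and $\beta_0\sqrt{p/N}$ for every $\epsilon>0$ and large $p$.

With many patterns, a random input is almost never recognized at any fixed $\gamma\ne2$. Below $2$ it stays uncondensed. Above $2$ it condenses along the direction selected by its random initial overlaps, and is then pinned there. The suppression of spurious basins seen at $p=5$ in [5] thus does not persist as patterns are added. For applications, this means that having the largest overlap is not enough for recall. The input must compete with the combined overlap of all the other patterns.

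Three limitations should be kept in mind. First, part (C) takes $N\to\infty$ before $t\to\infty$. We have not proved the reverse order, because finite-size fluctuations break the exact symmetry used in Sec. V A. Second, our exponents are far from optimal, and the proof says nothing about a small value such as $p=5$. Third, weak inputs at exactly $\gamma=2$ are not treated. It would be interesting to find how fast $\gamma$ must grow with $p$ to release a pinned state.
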